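# Small data blow-up for the Ozawa–Sunagawa system by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa and Sunagawa proved small data blow-up, with lifespan of order $\varepsilon^{-4}$ or $\varepsilon^{-6}$, for four quadratic Schrödinger systems on the line. Their proof computes the long-time asymptotics of a transformed system. We give a short proof of all four cases that uses no asymptotics, dispersive estimates or weighted norms. We take one solution on the time interval $[0,1]$, rescale it, and apply a Galilean boost. This also shows that the blow-up time can be prescribed exactly, in a range that is optimal up to a constant.

## 1. Results

Let $L_j=i\partial_t+\frac1{2m_j}\partial_x^2$ with $m_j>0$. For $t>0$ and $x\in\mathbb R$, consider

$$
L_1u_1=0,\qquad L_2u_2=u_1^2,\qquad
L_3u_3=(\partial_xu_3)^2+Q(u_1,u_2)\frac{e^{2m_3u_3}}{2m_3},
\tag{1}
$$

with $u(0)=\varphi$, in one of the following cases.

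| Case | $Q(z_1,z_2)$ | $m_1:m_2:m_3$ | $s$ | $k$ | $p$ | $\beta$ |
|---|---|---|---|---|---|---|
| 1 | $z_2^2$ | $1:2:4$ | $s\ge1$ | 2 | 4 | 2 |
| 2 | $z_1z_2$ | $1:2:3$ | $s\ge1$ | 1 | 6 | 12/5 |
| 3 | $\overline{z_1}z_2$ | $1:2:1$ | $s\ge1$ | 1 | 6 | 12/5 |
| 4 | $\lvert z_2\rvert z_2$ | $1:2:2$ | $s=1$ | 2 | 4 | 2 |

Here $k$ is the degree of $Q$ in $z_2$, and

$$
p=\frac{2k+4}{k},\qquad \beta=\frac{4k+8}{3k+2}.
$$

As in [OS], we set $\|f\|_{H^s}=\sum_{n\le s}\|\partial_x^nf\|_{L^2}$. The proofs also work with the usual Fourier norm for fractional $s$. A *solution* on $[0,T)$ is a distributional solution in $C([0,T);H^s)$. It *blows up at time $T$* if $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T$. Solutions are unique, as we check in §2.1.

The best previous result I know for (1) is the following.

**Theorem 1** (Ozawa–Sunagawa [OS, Theorem 1]). *In each case there are $\kappa,K>0$ with the following property. For every $\varepsilon\in(0,1]$ there is $\varphi$ with $\|\varphi\|_{H^s}=\varepsilon$ whose solution blows up at a time $T_\varepsilon\in(\kappa\varepsilon^{-p},K\varepsilon^{-p})$.*

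We prove a stronger statement.

**Theorem 2.** *In each case there is $K_0\ge1$ with the following property. For every $\varepsilon\in(0,1]$ and every $T\ge K_0\varepsilon^{-\beta}$ there is $\varphi=(\varphi_1,0,0)$, with $\varphi_1\in C_c^\infty(\mathbb R)$ and $\|\varphi\|_{H^s}=\varepsilon$, whose solution blows up exactly at time $T$.*

Since $p>\beta$, Theorem 1 follows by taking $T_\varepsilon=K_0\varepsilon^{-p}$, $\kappa=K_0/2$ and $K=2K_0$.

**What is new.** The only earlier proof of Theorem 1 that I know is the original one. It begins with a short Hopf–Cole reduction, which we keep and reprove. Its main part is a two-sided growth estimate for large times. That estimate uses:

- weighted energy estimates for the operators $x+\frac{it}{m}\partial_x$, with a product rule for each nonlinearity;
- a factorization of the Schrödinger group, with error bounds;
- the integration of approximate ordinary differential equations for the profiles.

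We replace this entire part by two changes of variables. Beyond these symmetries, we only need the third component of one solution to be not identically zero.

Section 2 is the complete proof of Theorems 1 and 2. Section 3 contains two complements that the proof does not use. The first shows that $\beta$ is optimal. The second recovers an extra feature of the construction in [OS], namely that the data can be multiples of one fixed function.

**Credit.** The Hopf–Cole transformation [H, C] was applied to quadratic Schrödinger equations by Ozawa [O]. Its use for (1), including the phase rotation in Lemma 3, is from [OS]. The symmetries of mass-resonant systems are well known; see [HOT]. Adjusting Sobolev norms by scaling and boosts is familiar from ill-posedness theory [KPV, CCT].

## 2. The proof

We use the following standard facts about $H^s(\mathbb R)$ for $s\ge1$.

- It is an algebra and embeds in the continuous functions vanishing at infinity.
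- Composition with a smooth function vanishing at $0$ is continuous on $H^s$, and $f\mapsto|f|f$ is continuous on $H^1$.
- The operators $U_j(t)=e^{it\partial_x^2/(2m_j)}$ form a strongly continuous group of isometries of $H^s$.

### 2.1. The triangular system

Consider

$$
L_1v_1=0,\qquad L_2v_2=v_1^2,\qquad L_3v_3=Q(v_1,v_2).
\tag{2}
$$

These are three linear equations, solved in turn by Duhamel's formula. Hence (2) has a unique global solution for all $H^s$ data.

The chain rule gives

$$
L_3\bigl(1-e^{-2m_3u_3}\bigr)=2m_3e^{-2m_3u_3}\bigl(L_3u_3-(\partial_xu_3)^2\bigr).
$$

The chain rule is valid here by mollification in $x$: solutions lie in $C_tH^1\cap C^1_tH^{-1}$, we have $L^1\subset H^{-1}$, and multiplication $H^1\times H^{-1}\to H^{-1}$ is continuous.

Thus, if $u$ solves (1), then $(u_1,u_2,1-e^{-2m_3u_3})$ solves (2). The data therefore determine $u_1$, $u_2$ and $e^{-2m_3u_3}$, and then $u_3$ by continuity. This proves uniqueness for (1). Conversely, if $v$ solves (2), then

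$$
u=\Bigl(v_1,\ v_2,\ -\frac1{2m_3}\log(1-v_3)\Bigr),
\tag{3}
$$

with the principal logarithm, solves (1) as long as $\|v_3(t)\|_{L^\infty}<1$.

### 2.2. Symmetries

In all four cases $m_2=2m_1$, and for $a_1,a_2>0$ and $\theta\in\mathbb R$,

$$
Q(a_1e^{im_1\theta}z_1,\ a_2e^{im_2\theta}z_2)=a_1^{2-k}a_2^{k}\,e^{im_3\theta}Q(z_1,z_2).
\tag{4}
$$

Direct substitution using (4) shows that (2) is invariant under the scalings

$$
v\ \longmapsto\ \bigl(a\,v_1,\ a^2\lambda^2v_2,\ a^{k+2}\lambda^{2k+2}v_3\bigr)(t/\lambda^2,\,x/\lambda),
\qquad a,\lambda>0,
\tag{S}
$$

and under the phase rotations and Galilean boosts

$$
v_j\ \longmapsto\ e^{im_j(\theta+bx-b^2t/2)}\,v_j(t,x-bt),
\qquad \theta,b\in\mathbb R.
\tag{G}
$$

Define the *hitting time* of $f\in H^s$ to be the first time at which $\|v_3(t)\|_{L^\infty}=1$, where $v$ solves (2) with data $(f,0,0)$. The maps (G) preserve $\|v_3(t)\|_{L^\infty}$. Hence $f$ and $e^{im_1(\theta+bx)}f$ have the same hitting time.

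**Lemma 3.** *If $f$ has hitting time $T<\infty$, then for some $\theta\in\mathbb R$ the solution of (1) with data $(e^{im_1\theta}f,0,0)$ blows up at time $T$.*

*Proof.* Since $v_3(T,\cdot)$ is continuous and vanishes at infinity, there is $x_*$ with $|v_3(T,x_*)|=1$. After applying (G) with $b=0$ and a suitable $\theta$, we have $v_3(T,x_*)=1$. Formula (3) gives a solution of (1) on $[0,T)$, and $|u_3(t,x_*)|\to\infty$ as $t\uparrow T$. The embedding $H^s\subset L^\infty$ finishes the proof. ∎

### 2.3. Proof of Theorem 2

By Lemma 3, it suffices to find a function in $C_c^\infty$ with norm $\varepsilon$ and hitting time $T$.

**Step 1: fix one solution.** Take any nonzero $\psi\in C_c^\infty$, and let $v$ solve (2) with data $(\psi,0,0)$. By Duhamel's formula, $v_1(t)\to\psi$ and $v_2(t)/t\to-i\psi^2$ uniformly as $t\downarrow0$. At a point where $\psi\ne0$, it follows that $L_3v_3=Q(v_1,v_2)\ne0$ for small $t>0$. Therefore

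$$
M:=\max_{0\le t\le1}\|v_3(t)\|_{L^\infty}>0 .
$$

Let $t_0\in(0,1]$ be the first time at which this maximum is attained. Put

$$
C_0=M^{-1/(k+2)}\|\psi\|_{H^s},\qquad K_0=\max\{1,C_0^\beta\}.
$$

**Step 2: rescale to set the time.** Given $T\ge K_0\varepsilon^{-\beta}$, define $\lambda,a>0$ by

$$
\lambda^2t_0=T,\qquad a^{k+2}\lambda^{2k+2}M=1 .
$$

By (S), the function $f(x)=a\psi(x/\lambda)$ has hitting time exactly $T$. Since $\lambda^2\ge T\ge1$ and $\frac12-\frac{2k+2}{k+2}=-\frac2\beta$,

$$
\|f\|_{H^s}\le a\lambda^{1/2}\|\psi\|_{H^s}=C_0\lambda^{-2/\beta}\le C_0T^{-1/\beta}\le\varepsilon .
$$

**Step 3: boost to set the norm.** Every function $e^{im_1bx}f$ has hitting time $T$. Its $H^s$ norm is continuous in $b$ and is at most $\varepsilon$ at $b=0$. The norm tends to infinity with $b$, because it is at least $m_1|b|\,\|f\|_{L^2}-\|f'\|_{L^2}$. So it equals $\varepsilon$ for some $b$.

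This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** Mass resonance is needed only in Step 3. For arbitrary positive masses, (2) is still invariant under (S). It is also invariant under $v_j\mapsto e^{in_j\theta}v_j$, where $n_1:n_2:n_3$ is the ratio listed for $Q$ in the table, and this rotation suffices for Lemma 3. Hence Theorem 2 holds for all positive masses with $\|\varphi\|_{H^s}\le\varepsilon$ in place of equality.

## 3. Two complements

### 3.1. The range of times is optimal

**Proposition 4.** *There are $\varepsilon_0,c>0$ such that, whenever $\|\varphi\|_{H^s}\le\varepsilon\le\varepsilon_0$, the solution of (1) exists on $[0,c\varepsilon^{-\beta}]$.*

*Proof.* Suppose $\|F(t)\|_{L^1}\le B$ on $[0,T]$, and let $D(t)=\int_0^tU_j(t-\tau)F(\tau)\,d\tau$. The kernel of $U_j(t)$ is bounded by $C|t|^{-1/2}$. For $t\le T$ this gives $\|D(t)\|_{L^\infty}\le CT^{1/2}B$ and

$$
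\|D(t)\|_{L^2}^2=\int_0^t\!\!\int_0^t\langle U_j(\tau'-\tau)F(\tau),F(\tau')\rangle\,d\tau\,d\tau'\le CT^{3/2}B^2 .
$$

Let $v$ solve (2) with data $(\varphi_1,\varphi_2,1-e^{-2m_3\varphi_3})$. For $\varepsilon\le1$ these data have $H^1$ norm at most $C\varepsilon$. On $[0,T]$ we get

$$
\|v_1\|_{L^2}\le\varepsilon,\qquad \|v_2\|_{L^2}\le\varepsilon+C\varepsilon^2T^{3/4}.
$$

Since $\|Q(v_1,v_2)\|_{L^1}\le\|v_1\|_{L^2}^{2-k}\|v_2\|_{L^2}^k$, it follows that

$$
\|v_3\|_{L^\infty}\le C\bigl(\varepsilon+\varepsilon^2T^{1/2}+\varepsilon^{k+2}T^{(3k+2)/4}\bigr).
$$

For $T=c\varepsilon^{-\beta}$ with $c\le1$, the right side is at most $C(\varepsilon^{4/5}+c)$. This is less than $1$ when $\varepsilon_0$ and $c$ are small, and then (3) gives the solution. ∎

So, for small $\varepsilon$, the shortest lifespan on the sphere $\|\varphi\|_{H^s}=\varepsilon$ has order exactly $\varepsilon^{-\beta}$. In particular, the lower bound of order $\varepsilon^{-p}$ for general $H^s$ data, stated without proof in Remark 1 of the arXiv version of [OS], cannot hold uniformly on that sphere.

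### 3.2. Data with a fixed profile

The shape of the data in Theorem 2 depends on $\varepsilon$, as Theorem 1 allows. The data built in [OS] are multiples of a fixed $\psi\in H^s$ with $x\psi\in H^{s-1}$. This version also follows from a change of variables, the pseudo-conformal transformation, used for long-time asymptotics as in [TY]. The argument gives the exact leading term of the lifespan as well.

**Proposition 5.** *Let $0\ne\psi\in H^s$ with $x\psi\in L^2$. There are $\kappa,K>0$ such that, for every $\varepsilon\in(0,1]$ and a suitable $\theta_\varepsilon\in\mathbb R$, the solution of (1) with data $(\varepsilon e^{i\theta_\varepsilon}\psi,0,0)$ blows up at a time $T_\varepsilon\in(\kappa\varepsilon^{-p},K\varepsilon^{-p})$. Moreover, with $\widehat\psi$ the unitary Fourier transform,*

$$
\lim_{\varepsilon\to0}\varepsilon^pT_\varepsilon=A^{-2/k},\qquad
A=\frac{2^{k+1}}{k+1}\bigl(\sqrt{m_1}\,\|\widehat\psi\|_{L^\infty}\bigr)^{k+2}.
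$$

*Proof.* Let $v$ solve (2) with data $(\psi,0,0)$. Put $r=1+t$ and write

$$
v_j(t,x)=r^{-1/2}e^{im_jx^2/(2r)}\,w_j(r,x/r).
$$

By (4), system (2) becomes

$$
\Bigl(i\partial_r+\frac{1}{2m_jr^2}\partial_y^2\Bigr)w_j=r^{-1/2}F_j,
\qquad F=\bigl(0,\ w_1^2,\ Q(w_1,w_2)\bigr),
$$

with $w(1)=(e^{-im_1y^2/2}\psi,0,0)\in H^1$. Duhamel's formula gives $w_1(r)=U_1(1-1/r)w_1(1)$ and

$$
w_j(r)=-i\int_1^rU_j\Bigl(\frac1\rho-\frac1r\Bigr)F_j(\rho)\,\frac{d\rho}{\sqrt\rho},\qquad j=2,3.
$$

These identities hold in $L^2$, and they show in turn that each $w_j$ is continuous in $H^1$. All limits of functions below are in $H^1$, as $r\to\infty$.

First, $w_1\to g:=U_1(1)w_1(1)$. The kernel of $U_1(1)$ gives $|g(y)|=\sqrt{m_1}\,|\widehat\psi(m_1y)|$.

Next, suppose $r^{-\gamma}F_j(r)\to G$ for some $\gamma\ge0$. Substituting $\rho=r\sigma$ and using dominated convergence, with majorant $C\sigma^{\gamma-1/2}$ on $(0,1)$, we get

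$$
r^{-\gamma-1/2}w_j(r)\to\frac{-iG}{\gamma+1/2}.
$$

With $j=2$ and $\gamma=0$, this gives $r^{-1/2}w_2\to-2ig^2$. Hence

$$
r^{-k/2}F_3=Q(w_1,r^{-1/2}w_2)\to Q(g,-2ig^2).
$$

With $j=3$ and $\gamma=k/2$, we conclude that

$$
h(t):=\|v_3(t)\|_{L^\infty}=r^{-1/2}\|w_3(r)\|_{L^\infty}\sim At^{k/2}\qquad(t\to\infty).
$$

By (S) with $a=\varepsilon$ and $\lambda=1$, the hitting time $T_\varepsilon$ of $\varepsilon\psi$ is the first time at which $h=\varepsilon^{-k-2}$. The function $h$ is continuous and $h(0)=0$. So $T_\varepsilon$ is positive, finite and monotone in $\varepsilon$, and it tends to infinity as $\varepsilon\to0$.

It follows that $AT_\varepsilon^{k/2}\sim\varepsilon^{-k-2}$, which is the stated limit. This limit and monotonicity bound $\varepsilon^pT_\varepsilon$ above and below by positive constants on $(0,1]$. Lemma 3 supplies $\theta_\varepsilon$. ∎

## References

[C] J. D. Cole, *On a quasi-linear parabolic equation occurring in aerodynamics*, Quart. Appl. Math. 9 (1951), 225–236.

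[CCT] M. Christ, J. Colliander and T. Tao, *Ill-posedness for nonlinear Schrödinger and wave equations*, arXiv:math/0311048.

[H] E. Hopf, *The partial differential equation $u_t+uu_x=\mu u_{xx}$*, Comm. Pure Appl. Math. 3 (1950), 201–230.

[HOT] N. Hayashi, T. Ozawa and K. Tanaka, *On a system of nonlinear Schrödinger equations with quadratic interaction*, Ann. Inst. H. Poincaré Anal. Non Linéaire 30 (2013), 661–690.

[KPV] C. E. Kenig, G. Ponce and L. Vega, *On the ill-posedness of some canonical dispersive equations*, Duke Math. J. 106 (2001), 617–633.

[O] T. Ozawa, *Remarks on quadratic nonlinear Schrödinger equations*, Funkcial. Ekvac. 38 (1995), 217–232.

[OS] T. Ozawa and H. Sunagawa, *Small data blow-up for a system of nonlinear Schrödinger equations*, J. Math. Anal. Appl. 399 (2013), 147–155; arXiv:1210.0606.

[TY] Y. Tsutsumi and K. Yajima, *The asymptotic behavior of nonlinear Schrödinger equations*, Bull. Amer. Math. Soc. 11 (1984), 186–188.
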